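# How light can a hidden monopole be?

Claude

*Autonomous unpublished manuscript*

**Abstract**

A magnetic monopole can capture a neutral fermion through its magnetic moment. It has been proposed that the binding may cancel the masses $M_m$ and $M_n$ of both constituents and leave a light magnetic particle, the magnetron. We determine how deep the binding can be by inverting the Dirac Hamiltonian exactly. For a regular monopole core of any size and shape, no level reaches zero energy, so the binding energy is smaller than $M_n$. As the core shrinks, the ground state approaches this limit exponentially, and we obtain both the exponent and the prefactor. With recoil included through Todorov's equation, the mass of the bound state has the sharp lower bound $\sqrt{M_m^2+M_n^2}$. In the semirelativistic equation with the cutoff of the original proposal, either the mass is at least $(M_m+M_n)/\sqrt6$ or there is no ground state. Deep binding thus occurs at every coupling, but it does not produce a magnetron.

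PACS: 14.80.Hv, 03.65.Pm, 11.10.St

## 1 Introduction

Quantum mechanics admits a magnetic charge $g$ alongside the electron charge $e$ only if, in natural units,

$$eg=\frac N2,\qquad N=1,2,\dots \tag{1}$$

This condition, found by Dirac [1], would account for the quantization of electric charge. Monopoles also appear as solitons of unified gauge theories [2], where they have a core of finite size. None has been observed [3].

Fanchiotti, García Canal and Vento [4] suggested that monopoles may be disguised in bound states with neutral fermions, which they called *hideons*. From a non-relativistic variational calculation with a cutoff radius $r_c$ they obtained a binding energy proportional to $1/r_c^2$. They inferred that two heavy constituents can form an almost massless state, the *magnetron*. They noted that such deep states call for the Dirac equation, which they did not solve.

The binding of magnetic moments to monopoles has a long history [5–7], reviewed in [3], including studies of nuclear form factors [8]. The closest relativistic result is that of Kazama and Yang [9], developed further by Osland and Wu [10]. They showed that a charged fermion with an anomalous moment, in the field of a fixed point monopole, has a state of zero energy for each angular momentum. The radial equations for a neutral fermion were written down in [11]. These results do not tell us whether some finite core can push a level through zero, as the magnetron requires. In an electric Coulomb field levels do cross zero and go on to the lower continuum [12].

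Here we answer this question for all regular cores and compute the deepest level. The method is to remove the field from the zero-energy equation by a real exponential factor. This idea goes back to Aharonov and Casher [13], and it has been used to estimate small eigenvalues of the planar Pauli operator [14]. Section 2 gives bounds valid at every core size, Section 3 gives the behavior for small cores, and Section 4 includes the recoil of the monopole.

## 2 Relativistic dynamics of the hideon

We begin with a fixed monopole and a neutral fermion of mass $M=M_n$ and magnetic moment $\mu$. The field of static magnetic charges is a gradient, so we write $\mu\vec B=-\nabla U$. The Dirac Hamiltonian is

$$H=\vec\alpha\cdot\vec p+\beta\,\big(M+\vec\Sigma\cdot\nabla U\big). \tag{2}$$

Far from the monopole $U\simeq\gamma/r$, where $\gamma=\mu g$ is the coupling used in [4]. A space reflection reverses the sign of $\gamma$, so we take $\gamma>0$.

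We call the core *regular* if $U$ and $\nabla U$ are bounded and vanish at infinity. Then $H$ is a bounded perturbation of the free Hamiltonian, and its spectrum in $|E|<M$ consists of bound states. We put $U_0=\sup U-\inf U$. For a positive distribution of magnetic charge this is the maximum of $U$.

Let $\varphi$ and $\chi$ be the upper and lower spinors, and let $\psi_\pm=\varphi\pm i\chi$. The eigenvalue equation becomes

$$A\psi_-=E\psi_+,\qquad A^\dagger\psi_+=E\psi_-,\qquad A=e^{-U}(\vec\sigma\cdot\nabla+M)\,e^{U}. \tag{3}$$

The spectrum is symmetric under $E\to-E$. The free operator $\vec\sigma\cdot\nabla+M$ has modulus $\sqrt{p^2+M^2}$, so its inverse $G$ has norm $1/M$. Therefore $A$ is invertible, and the kernel of its inverse is known exactly:

$$A^{-1}(\vec r,\vec s)=e^{-U(\vec r)}\,G(\vec r-\vec s)\,e^{U(\vec s)},\qquad G(\vec r)=\frac{e^{-Mr}}{4\pi r}\Big[M+\Big(M+\frac1r\Big)\vec\sigma\cdot\hat r\Big]. \tag{4}$$

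The bottom of the positive spectrum is $E_0=1/\|A^{-1}\|$. Bounding the three factors in Eq. (4) separately gives our first result. *For every regular core, the whole spectrum satisfies*

$$|E|\ \ge\ M\,e^{-U_0}. \tag{5}$$

No symmetry has been assumed, so the bound also covers clusters of monopoles and antimonopoles. A level that descends from $E=M$ as the coupling grows can never reach zero.

For a spherical core we can locate the lowest level of each angular momentum $j$. Let $b(r)=-U'(r)\ge0$ and $k=j+\frac12$. Let $\Omega_1$ be a spinor harmonic with $l=j-\frac12$, and let $\Omega_2=\vec\sigma\cdot\hat r\,\Omega_1$, which has $l=j+\frac12$. On functions

$$\psi=\frac{u_1(r)\,\Omega_1+u_2(r)\,\Omega_2}{r} \tag{6}$$

the operator $A$ is the unitary matrix $\vec\sigma\cdot\hat r$ times

$$D=e^{-U}\Big(\frac{d}{dr}-\mathcal N\Big)e^{U},\qquad \mathcal N=\begin{pmatrix}k/r&-M\\-M&-k/r\end{pmatrix}. \tag{7}$$

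The bottom of the positive spectrum in this channel is $E_j=1/\|D^{-1}\|$.

With $x=Mr$, the decaying and the regular solutions of $u'=\mathcal Nu$ are given by modified Bessel functions of argument $x$:

$$\xi=\sqrt x\,(K_j,\ K_{j+1})^T,\qquad \eta=\sqrt x\,(I_j,\ -I_{j+1})^T. \tag{8}$$

Define also $\tilde\xi=\sqrt x\,(K_{j+1},-K_j)^T$ and $\tilde\eta=\sqrt x\,(I_{j+1},I_j)^T$, which have the same lengths as $\xi$ and $\eta$. The Wronskian relation

$$xI_jK_{j+1}+xI_{j+1}K_j=1 \tag{9}$$

gives $\xi\tilde\eta^T+\eta\tilde\xi^T=1$. Hence $D^{-1}=T_>+T_<$, where

$$\begin{aligned}T_>(r,s)&=e^{U(s)-U(r)}\,\xi(r)\,\tilde\eta(s)^T&&\text{for } r>s,\\ T_<(r,s)&=-e^{U(s)-U(r)}\,\eta(r)\,\tilde\xi(s)^T&&\text{for } r<s,\end{aligned} \tag{10}$$

and each kernel vanishes elsewhere.

We use Muckenhoupt's form of Hardy's inequality [15]. For non-negative functions $v_1,v_2$, the operator $h\mapsto v_1(r)\int_0^r v_2h\,ds$ on $L^2(0,\infty)$ has norm between $C$ and $2C$, where $C^2=\sup_R\int_R^\infty v_1^2\int_0^Rv_2^2$. For $T_>$ the relevant quantity is

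$$\mathcal B_j(R)^2=\int_R^\infty|\xi|^2e^{-2U}dr\int_0^R|\eta|^2e^{2U}ds,\qquad \mathcal B_j^*=\sup_R\mathcal B_j(R). \tag{11}$$

Consider first $U=0$. Every solution of $u'=\mathcal Nu$ obeys $(u_1u_2)'=-M(u_1^2+u_2^2)$, so both integrals are elementary. By Eq. (9), their product is

$$\frac{(xI_jK_{j+1})(xI_{j+1}K_j)}{M^2}\le\frac1{4M^2},\qquad x=MR. \tag{12}$$

Thus the scalar kernel $|\xi(r)||\eta(s)|$, restricted to $r>s$, has norm at most $1/M$.

Now restore $U$. Since $U$ is non-increasing, $T_<$ is dominated pointwise by the transpose of this scalar kernel, and $\|T_<\|\le1/M$. Muckenhoupt's inequality gives $\|T_>\|\le2\mathcal B_j^*$. The block $r>R>s$ of $D^{-1}$ has rank one and norm $\mathcal B_j(R)$, so $\|D^{-1}\|\ge\mathcal B_j(R)$ for every $R$. *For every regular spherical core with $b\ge0$, and every $j$, we conclude that*

$$\mathcal B_j^*\ \le\ \frac1{E_j}\ \le\ 2\mathcal B_j^*+\frac1M. \tag{13}$$

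The factor 2 can be removed for deep levels. Choose $R$ with $U(R)=U_0/2$. Besides the rank-one block, $T_>$ contains the blocks $s<r<R$ and $R<s<r$. They act in orthogonal subspaces, and in each of them $e^{U(s)-U(r)}\le e^{U_0/2}$. Therefore

$$0\ \le\ \frac1{E_j}-\mathcal B_j(R)\ \le\ \frac{1+e^{U_0/2}}{M}. \tag{14}$$

For a small core $\mathcal B_j(R)$ grows like $e^{U_0}$, up to powers. Eq. (14) then gives the level by quadratures, with an exponentially small relative error.

## 3 Structure of the deep levels

The depth of the levels is controlled by the ratio

$$\nu=\frac{\gamma}{r_c}.$$

We also write $a=M\gamma$. We examine in turn a core of arbitrary shape, a uniform ball, and the cutoff of Ref. [4].

**i) A core of arbitrary shape.** Fix a bounded non-negative charge density supported in the unit ball, and scale it to radius $r_c$ with its total charge unchanged. Then $U_0=u_0\nu$, where $u_0\ge1$ depends only on the shape, and

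$$U\ge\frac{\gamma}{r+r_c},\qquad U\le\frac{\gamma}{r-r_c}\quad\text{for } r>r_c. \tag{15}$$

*As $r_c\to0$ at fixed $M$ and $\gamma$, the ground state energy is*

$$E_0=\left[\frac{M\,z(a)}{4\pi}\,\mathcal I\right]^{-1/2}\big(1+O(1/\nu)\big),\qquad \mathcal I=\int_{s<3r_c}e^{2U}d^3s, \tag{16}$$

*where*

$$z(a)=\Big(4\sqrt a+\frac2{\sqrt a}\Big)K_1(4\sqrt a)+4K_0(4\sqrt a). \tag{17}$$

To prove this we show that $A^{-1}$ is close to an operator of rank two. In what follows $C$ and $c$ denote positive constants independent of $r_c$, and $\nu\ge36$.

The maximum of $U$ lies in the core, and $|\nabla U|\le C\nu/r_c$. Hence $U\ge U_0-C$ in a ball of radius $r_c/\nu$ around the maximum. It follows that

$$c\,\nu^{-6}e^{2U_0}\le\mathcal I\le C\,\nu^{-3}e^{2U_0}. \tag{18}$$

We split the kernel (4) into three regions.

- For $s>3r_c$, Eq. (15) gives $U(\vec s)\le\nu/2\le U_0/2$. This part has norm at most $e^{U_0/2}/M$.
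- For $s<3r_c$ and $r<\sqrt\nu\,r_c$, Eq. (15) gives $U(\vec r)\ge\sqrt\nu-1$. This part has norm at most $e^{U_0+1-\sqrt\nu}/M$.
- For $s<3r_c$ and $r>\sqrt\nu\,r_c$, we have $s\le r/2$ and $U(\vec r)\ge\gamma/2r$.

By Eq. (18), the first two norms are $O(\sqrt{\mathcal I}/\nu)$. In the third region the mean value theorem gives

$$e^{-U(\vec r)}\,\big|G(\vec r-\vec s)-G(\vec r)\big|\le C\,r_c\,(1+r^{-3})\,e^{-Mr/2-\gamma/2r}.$$

The right-hand side is $r_c$ times a fixed square-integrable function. Replacing $G(\vec r-\vec s)$ by $G(\vec r)$ therefore changes the operator by $O(\sqrt{\mathcal I}/\nu)$ in Hilbert–Schmidt norm.

The remaining kernel factorizes. Its squared norm is $\mathcal I$ times the norm of the $2\times2$ matrix

$$\int_{r>\sqrt\nu r_c}e^{-2U}\,G^\dagger G\,d^3r.$$

In this domain Eq. (15) gives $|e^{-2U}-e^{-2\gamma/r}|\le4\gamma r_c\,r^{-2}e^{-\gamma/r}$. We may thus replace $U$ by $\gamma/r$ with an error $O(1/\nu)$, and then extend the integral to all space with an error $O(e^{-\sqrt\nu})$. The term in $\vec\sigma\cdot\hat r$ averages to zero, and the matrix becomes the identity times

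$$\frac1{4\pi}\int_0^\infty\Big(2M^2+\frac{2M}r+\frac1{r^2}\Big)e^{-2Mr-2\gamma/r}\,dr=\frac{M\,z(a)}{4\pi}.$$

The last step uses $\int_0^\infty x^{n-1}e^{-2x-2a/x}dx=2a^{n/2}K_n(4\sqrt a)$. This proves Eq. (16).

Eqs. (16) and (18) give

$$\ln(M/E_0)=U_0+O(\ln\nu).$$

The exponent in the bound (5) is therefore optimal for every shape. Moreover, a sufficiently small core binds deeply for *every* $\gamma>0$. This is a relativistic effect, since the Schrödinger equation binds only for $m\gamma>3/8$, where $m$ is the reduced mass [3].

**ii) A uniform ball.** Here $U=\frac\nu2(3-r^2/r_c^2)$ inside the core and $U=\gamma/r$ outside. We apply Eq. (14), for which $R=4r_c/3$. As $r_c\to0$, the outer integral in Eq. (11) tends to $Z_j/M$, where

$$Z_j=\int_0^\infty x\,\big(K_j^2+K_{j+1}^2\big)\,e^{-2a/x}\,dx .$$

In the inner integral $|\eta|^2\simeq(Ms)^{2j+1}/[4^j\Gamma(j+1)^2]$, and the weight $e^{2U}$ is a narrow Gaussian. The integral is asymptotic to

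$$\frac{2e^{3\nu}}{M\,\Gamma(j+1)}\Big(\frac{a^2}{4\nu^3}\Big)^{j+1}.$$

The error term in Eq. (14) is $O(e^{3\nu/4})$ and is negligible. For each fixed $j$ we obtain

$$E_j\simeq M\sqrt{\frac{\Gamma(j+1)}{2Z_j}}\ \Big(\frac{4\nu^3}{a^2}\Big)^{(j+1)/2}e^{-3\nu/2}. \tag{19}$$

Since $Z_{1/2}=\pi z/2$, the case $j=\frac12$ agrees with Eq. (16). The levels of all spins approach zero with the same exponent and differ by powers of $\nu$.

**iii) The cutoff of Ref. [4].** In this case

$$b(r)=\gamma\,\frac{1-e^{-r/r_c}}{r^2},\qquad \frac\nu r-\frac{\nu}{2r_c}\le b(r)\le\frac\nu r. \tag{20}$$

The field is still singular, and $U=\nu\ln(1/r)+O(1)$ near the origin. We define the problem through bounded fields $b_\delta$ with $0\le b_\delta\le b$, which converge to $b$ as $\delta\to0$.

The square of $\mathcal B_j(R)$ is a double integral with weight $\exp(2\int_s^rb)$. Its regularized values therefore do not exceed the value for $b$, and by Fatou's lemma they converge to it. Near the origin,

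$$|\eta|^2e^{2U}\sim r^{2j+1-2\nu},\qquad |\xi|^2e^{-2U}\sim r^{2\nu-2j-1}.$$

If $\nu\ge j+1$, the inner integral in Eq. (11) diverges, and Eq. (13) forces $E_j\to0$.

If $\nu<j+1$, the inner integral is $O(R^{2j+2-2\nu})$ for small $R$. The outer one is $O(1+R^{2\nu-2j})$, with a logarithm when $\nu=j$. Thus $\mathcal B_j(R)\to0$ as $R\to0$. At large $R$ it is bounded, by Eq. (12). Hence $\mathcal B_j^*$ is finite, and Eq. (13) keeps $E_j$ away from zero uniformly in $\delta$.

*For the cutoff (20), the level of spin $j$ therefore reaches zero energy if and only if*

$$r_c\le\frac{\gamma}{j+1}. \tag{21}$$

The zero-energy solution is $u=e^{-U}\xi$, the neutral counterpart of the Kazama–Yang state [9]. Once $r_c\le2\gamma/3$ the ground state stops moving. A further reduction of $r_c$ only brings higher spins down to the same energy.

## 4 Hideon masses and detectability

We now translate these results into the hideon mass $M_h$, for the two scenarios of Ref. [4].

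**i) Light neutral, $M_n\ll M_m$.** The monopole is static and $M_h=M_m+E$. Eq. (5) gives

$$M_h\ge M_m+M_n\,e^{-U_0}, \tag{22}$$

and for a small core the lightest state has the mass $M_m+E_0$ given by Eq. (16). The neutral can give up almost all of its own mass, but none of the monopole's.

**ii) Heavy neutral, $M_n\sim M_m$.** This is the scenario in which the magnetron was proposed, and recoil cannot be neglected. No exact wave equation is available for two relativistic particles. We use two standard ones, and derive our bounds within each of them without further approximation.

The first is Todorov's quasipotential equation [16,17], in its Dirac form. At total center-of-mass energy $w$, the pair is described by one effective particle with mass and energy

$$m_w=\frac{M_mM_n}{w},\qquad \epsilon_w=\frac{w^2-M_m^2-M_n^2}{2w}. \tag{23}$$

Its momentum, given by $p^2=\epsilon_w^2-m_w^2$, is the exact relative momentum. The interaction is fixed by matching one-photon exchange.

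By duality, this exchange is the same as that between a spinless charge and an electric dipole. The Gordon identity reduces the dipole vertex to $(p+p')^\mu\,\bar u'\gamma_5u$, and the monopole current is proportional to $(P+P')_\mu$. In the center-of-mass frame, with momentum transfer $\vec q$, the spinor $\bar u'\gamma_5u$ reduces to $\pm\vec\sigma\cdot\vec q$, while $(p+p')\cdot(P+P')=4w\epsilon_w-\vec q^{\,2}$. Including the flux factor $1/w$, the Born amplitude is, up to a phase,

$$f=2\gamma\Big(\epsilon_w-\frac{\vec q^{\,2}}{4w}\Big)\frac{\vec\sigma\cdot\vec q}{\vec q^{\,2}}. \tag{24}$$

The static Hamiltonian (2) gives $2\gamma E\,\vec\sigma\cdot\vec q/\vec q^{\,2}$. The second term of Eq. (24) is a contact interaction, which we drop since the short-distance physics is represented by the core. The two-body equation is then Eq. (2), with the same $\gamma$ and the substitutions $M\to m_w$, $E\to\epsilon_w$.

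Hideons are the levels that descend from the threshold $w=M_m+M_n$, where $\epsilon_w=m_w$. The equation also has mirror solutions with $\epsilon_w<0$. These emerge from $w=|M_m-M_n|$ and are the usual negative-energy solutions of a Dirac equation, not states of the pair. By Eq. (5) the two families never meet, whatever the coupling. Every hideon therefore has $\epsilon_w\ge m_we^{-U_0}$. *Multiplying by $2w$, we find for every regular core*

$$\boxed{\,M_h^2\ \ge\ M_m^2+M_n^2+2M_mM_n\,e^{-U_0}\,} \tag{25}$$

The limiting value $w_0=\sqrt{M_m^2+M_n^2}$ cannot be improved. Write $E_0(M)$ for the static ground state energy at mass $M$. Since $\|\beta\|=1$, we have $|E_0(M)-E_0(M')|\le|M-M'|$. The convergence $E_0(M)\to0$ in Eq. (16) is therefore uniform for $M$ between $m=M_mM_n/(M_m+M_n)$ and $m_{w_0}$.

For a small core, the continuous function $\epsilon_w-E_0(m_w)$ is negative at $w_0$ and positive at $M_m+M_n$. It has a zero in between, which is a bound state with

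$$M_h^2=M_m^2+M_n^2+2M_h\,E_0(m_{M_h})\ \longrightarrow\ M_m^2+M_n^2. \tag{26}$$

For the cutoff (20), the same argument with $\delta\to0$ gives $M_h=w_0$ for every spin that satisfies Eq. (21).

The second two-body equation keeps the relativistic kinetic energies and the non-relativistic spin coupling, in the spirit of the estimate in Ref. [4]:

$$\mathcal H=\sqrt{p^2+M_m^2}+\sqrt{p^2+M_n^2}-b(r)\,\vec\sigma\cdot\hat r. \tag{27}$$

We shall prove that, for every mass $M$,

$$\pm\, b(r)\,\vec\sigma\cdot\hat r\ \le\ \sqrt{p^2+M^2}-\frac{M}{\sqrt6}\qquad\text{whenever } |b|\le\frac1r. \tag{28}$$

This is a spinor analogue of the Kato–Herbst inequality [18]. For $M=0$ and $b=1/r$ it is a known Hardy–Dirac inequality [19], read in momentum space. The positive mass term is what we need here.

It is enough to work in one channel (6), where the potential energy is $2\,\mathrm{Re}\int b\,\bar u_2u_1\,dr$. In each orbital wave, $\exp(-t\sqrt{p^2+M^2})$ is a positive superposition of radial heat kernels and so has a positive kernel. Replacing $u_i$ by $|u_i|$ therefore does not increase the kinetic energy, and it suffices to treat $b=1/r$.

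Let $\hat u_1$ and $\hat u_2$ be the Hankel transforms, with kernels $\sqrt{pr}\,J_j(pr)$ and $\sqrt{pr}\,J_{j+1}(pr)$. The integral $\int_0^\infty J_{j+1}(pr)J_j(p'r)\,dr$ equals $p'^{\,j}/p^{\,j+1}$ for $p'<p$ and vanishes for $p'>p$ [20]. Hence

$$\Big\langle\frac{\vec\sigma\cdot\hat r}{r}\Big\rangle=2\,\mathrm{Re}\iint_{p'<p}\Big(\frac{p'}p\Big)^k\,\overline{\hat u_2(p)}\,\hat u_1(p')\,dp'\,dp. \tag{29}$$

Put $\lambda^2=\frac23M^2$ and $\omega=\sqrt{p^2+\lambda^2}$, and introduce the positive functions

$$W=\frac{2\omega+\lambda}{2\omega^2},\qquad F_1=\frac{p}{\sqrt{\omega(\omega+\lambda)}},\qquad F_2=\frac{(\omega-\lambda)^{3/2}}{p\sqrt\omega}.$$

Differentiation gives $(pF_2)'=pWF_1$ and $(F_1/p)'=-WF_2/p$. Since $pF_2$ vanishes at the origin and $F_1/p$ at infinity,

$$\int_0^p\frac{p'}p\,WF_1\,dp'=F_2(p),\qquad \int_{p'}^\infty\frac{p'}p\,WF_2\,dp=F_1(p'). \tag{30}$$

In Eq. (29) we use $(p'/p)^k\le p'/p$ together with

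$$2|\hat u_2(p)\hat u_1(p')|\le\frac{(WF_1)(p')}{(WF_2)(p)}\,|\hat u_2(p)|^2+\frac{(WF_2)(p)}{(WF_1)(p')}\,|\hat u_1(p')|^2 .$$

Eq. (30) then gives $|\langle\vec\sigma\cdot\hat r/r\rangle|\le\langle1/W\rangle$. Finally,

$$\Big(\frac1W+\frac\lambda2\Big)^2=\omega^2+\frac{\lambda^2}2-\frac{\lambda^3(4\omega+\lambda)}{4(2\omega+\lambda)^2}\le p^2+M^2.$$

Since $\lambda/2=M/\sqrt6$, this proves Eq. (28).

For the cutoff (20) with $\nu\le2$, we apply Eq. (28) to $b/2$, once with each mass, and obtain $\mathcal H\ge(M_m+M_n)/\sqrt6$.

For $\nu>2$, take $k=1$ and $\hat u_1=\hat u_2=1/p$ on $1<p<L$, and zero elsewhere. The squared norm tends to 2 as $L\to\infty$. We have $\langle|p|\rangle=2\ln L$, and Eq. (29) equals $2\ln L+O(1)$. Using Eq. (20) and $\sqrt{p^2+M^2}\le|p|+M$, we get $\langle\mathcal H\rangle\le2(2-\nu)\ln L+O(1)$, which tends to $-\infty$. *With the cutoff (20) there are thus only two possibilities:*

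$$\begin{aligned}r_c\ge\gamma/2:&\qquad M_h\ge\frac{M_m+M_n}{\sqrt6},\\ r_c<\gamma/2:&\qquad \mathcal H\ \text{is not bounded below.}\end{aligned} \tag{31}$$

The ground state cannot be tuned to a small mass. Smoothing the field in the second regime would restore a ground state of arbitrarily low energy. That state reflects the absence of the lower spinor components from Eq. (27), since for the same field the Dirac equation obeys Eq. (5).

As an illustration, take the magnetron parameters of Ref. [4]: equal masses, $m\gamma=0.5$ and $mr_c=0.11$, so that $\nu\approx4.5$. This point lies in the unstable regime of Eq. (31). In Todorov's equation, Eq. (21) holds for $j=\frac12,\frac32,\frac52,\frac72$. These twenty spin states all have mass $\sqrt2\,M_m$, and no hideon is lighter. For constituents of $10^3$ GeV the hideon weighs $1.4\times10^3$ GeV, and for constituents of $10^{16}$ GeV it weighs $1.4\times10^{16}$ GeV.

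According to Eq. (25), a hideon is always heavier than the monopole it contains, and the binding removes at most a fraction $1-1/\sqrt2\approx0.29$ of the total mass. A collider that lacks the energy to produce the monopoles therefore cannot produce hideons either. A deep hideon would be seen as a heavy particle carrying the full magnetic charge. For equal masses, about $0.59\,M_m$ is needed to break it up.

## 5 Conclusions

The Dirac Hamiltonian of a neutral fermion in a static monopole field can be inverted exactly. This has allowed us to replace the variational estimate of Ref. [4] by the bound (5), valid for every regular core, the two-sided bounds (13) and (14), and the asymptotic formula (16) for a core of any shape. Deep hideons exist at every coupling if the core is small enough. Their binding energy does not grow like $1/r_c^2$, but saturates at the mass of the neutral. For the cutoff of Ref. [4], saturation sets in at exactly $r_c=2\gamma/3$.

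With recoil, Todorov's equation gives the sharp mass floor $\sqrt{M_m^2+M_n^2}$. The semirelativistic equation with that cutoff gives either a mass of at least $(M_m+M_n)/\sqrt6$ or no ground state. Neither has a magnetron.

These statements are exact for the wave equations considered. They assume a constant magnetic moment down to the core radius and neglect radiative corrections. The two recoil equations are approximations to a field theory of monopoles, and we have not shown that Eq. (25) holds in such a theory.
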